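# Ballistic Weak Localization in Multivalley Two-Dimensional Structures with Arbitrary Spectrum and Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weak localization magnetoconductance of a two-dimensional electron system in the whole range of classically weak fields, for a general band structure and general weak Gaussian disorder. The Fermi contours may be anisotropic, the valleys and spin branches may be split by any amount, and the disorder may have any finite correlation radius and any matrix structure. All field-dependent diagrams of the leading order combine into one trace built from the Boltzmann collision operator. For (001) silicon the trace becomes an explicit Landau-level series, with the known theory of two degenerate valleys as a special case. We show that valley splitting lowers the magnetoconductance at every field for a broad class of disorder. The splitting becomes important already when it is comparable to the intervalley scattering rate. We also show that a preferred phase of the intervalley matrix element makes the fitted intervalley time smaller in strong fields than in weak ones, which is the trend observed in Si MOS structures.

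## I. Introduction

Weak localization (WL) is sensitive to the internal state of an electron that travels around a closed path. In a multivalley semiconductor, the WL magnetoconductance (MC) therefore measures valley relaxation. In Si MOS structures the intervalley time $\tau_{\rm v}$ exceeds the elastic time $\tau$ only about tenfold. The information on $\tau_{\rm v}$ then lies at fields where the diffusive Hikami-Larkin-Nagaoka (HLN) formula [2] fails.

For this reason Kuntsevich *et al.* [1] extended the ballistic theory of WL [3–5] to two valleys. Their theory assumes isotropic and degenerate valleys, white-noise disorder, and a uniformly distributed phase of the intervalley matrix element. It describes the data well, but the fitted $\tau_{\rm v}$ falls with the field in all samples. This drift was tentatively ascribed to field-dependent dephasing.

Other ballistic theories have also been built one model at a time. They cover well-separated subbands [6], weak [7] and strong [8] spin splitting, and graphene [9]. Anisotropic spectra [10] and tunnel-split levels [11] have been treated in the diffusion approximation. Smooth disorder has been studied quasiclassically [12], and the effect of anisotropic scattering on the ballistic MC by simulation [13]. The most general formula known to us is due to Hijano, Ilić and Bergeret [14]. It allows arbitrary spin-dependent fields, but only scalar isotropic scattering, and it does not treat the orbital effect of the field exactly. These authors stated the expectation that a compact formula should also exist for systems with valleys and with anisotropic or matrix disorder.

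In this paper we derive such a formula, with the orbital field included. It removes all the assumptions of Ref. [1] listed above. We then use it to find how valley splitting and the statistics of the intervalley phase affect the extraction of $\tau_{\rm v}$.

The paper is organized as follows. Section II defines the model, and Sec. III derives the general result, Eq. (11). Section IV evaluates it for (001) silicon. Section V treats the prefactor, the sign of the MC, the valley splitting and the drift of $\tau_{\rm v}$. The proofs concerning the drift are in the Appendix.

## II. Model

We put $\hbar=1$ and write $\sigma_0=e^2/2\pi^2$, $l_B^2=1/eB$ and $b=2l^2/l_B^2$, where $l$ is the mean free path. The Hamiltonian is $H_0+V$. At $B=0$ both terms are invariant under time reversal $\mathcal T$.

The Fermi line consists of any number of smooth curved contours. Each contour carries a group of bands with

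$$H_0-E_F=\xi(\mathbf p)+\varepsilon(\mathbf p),\qquad \mathbf v=\partial\xi/\partial\mathbf p .$$

The scalar $\xi$ vanishes on the contour. The Hermitian matrix $\varepsilon$ describes valley and spin splittings. It is small compared with $E_F$, but $\varepsilon\tau$ is arbitrary. Contours that coincide after a shift in the Brillouin zone belong to one group, with $\mathbf p$ counted from the valley centers. Bands split on the scale of $E_F$ form different groups. Coherence between different groups oscillates on the scale of the Fermi wavelength and drops out.

The disorder is Gaussian and statistically homogeneous, with zero mean and otherwise arbitrary covariance. Its matrix elements $V_{\mathbf{pp}'}$ include the overlaps of Bloch functions. We work to leading order in $1/k_Fl$, keeping the band structure, the correlation radius, $b$ and $\varepsilon\tau$ fixed. The bending of trajectories and the Zeeman energy are then negligible. As in Ref. [1], dephasing enters through a constant time $\tau_\varphi\gg\tau$ in the Green functions.

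Let $X(\mathbf p)$ be a matrix function on the Fermi line. We use the measure $d\mu=dl_{\mathbf p}/2\pi|\mathbf v|$ and the scalar product $(X|Y)=\int d\mu\,{\rm Tr}\,X^\dagger Y$. The kinetic equation contains the operators

$$\mathcal WX(\mathbf p)=\int d\mu'\,\langle V_{\mathbf{pp}'}X(\mathbf p')V_{\mathbf p'\mathbf p}\rangle,\qquad \mathcal KX=i[\varepsilon,X]+\tfrac12\{\Gamma,X\},\tag{1}$$

where $\Gamma=\mathcal W1$ and the brackets denote the spectral density of the disorder. For a current along an arbitrary axis $x$, the Boltzmann equation reads

$$(\mathcal K-\mathcal W)\chi=v_x .\tag{2}$$

Its Hermitian solution $\chi$ is the matrix mean free path. The Drude conductivity is proportional to $(v_x|\chi)$ and is assumed finite. We also define

$$F=i[V,\chi],\qquad \mathcal BX(\mathbf p)=\int d\mu'\,\langle F_{\mathbf{pp}'}X(\mathbf p')F_{\mathbf p'\mathbf p}\rangle .\tag{3}$$

Finally, let $\Theta X=X^t\equiv\mathcal TX^\dagger\mathcal T^{-1}$. This linear operation reverses the order of products and takes $\mathbf p$ to $-\mathbf p$. At $B=0$ it leaves $V$ and the Green functions unchanged and reverses $\mathbf v$.

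## III. Theory

We start from the Kubo formula for a sample of area $S$. The averaged Green functions are $G^{R,A}=(-\xi-\varepsilon\pm i\Gamma/2\pm i/2\tau_\varphi)^{-1}$, with the Hermitian part of the self-energy absorbed in $H_0$.

The field-dependent correction of first order in $1/k_Fl$ is given by the standard diagrams [4,5,10]. These are the maximally crossed series and the same series with one extra impurity line along the retarded or the advanced side. Both current vertices are dressed by ladders. This classification depends only on the arrangement of the impurity lines, so it holds for matrix disorder of finite range.

**Current vertices.** The dressed vertex obeys $\tilde v=v_x+\langle VG^R\tilde vG^AV\rangle$. Write $\tilde v=\mathcal K\chi$ and neglect $1/\tau_\varphi$ in the vertex, as in Ref. [1]. Since $\mathcal K\chi=i[\chi(G^A)^{-1}-(G^R)^{-1}\chi]$, we have

$$J\equiv G^R\tilde vG^A=i(G^R\chi-\chi G^A).\tag{4}$$

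Now $d^2p/(2\pi)^2=d\mu\,d\xi/2\pi$ and $\int J\,d\xi/2\pi=\chi$. The ladder equation thus becomes $\mathcal K\chi=v_x+\mathcal W\chi$, so $\chi$ is the solution of Eq. (2). Equation (4) is the matrix form of an identity used for scalar white noise in Ref. [5].

The second vertex has $G^R$ and $G^A$ interchanged and follows by time reversal:

$$J'=-J^t=i(\chi'G^R-G^A\chi'),\qquad \chi'=-\chi^t.\tag{5}$$

**Sum of the diagrams.** Let $V,V_1,V_2,\dots$ be independent copies of the disorder, one for each impurity line. Define

$$U_n^{R}=V_nG^{R}\cdots G^{R}V_1,\qquad R_n=G^RU^R_{n-1}G^R,$$

and let $U_n^A$ and $A_n$ be the same products with $G^A$, in the same order. Apart from the factor $e^2/2\pi S$, the three diagrams with $n$ lines are

$$\langle{\rm Tr}\,J'U_n^RJU_n^A\rangle,\qquad \langle{\rm Tr}\,J'VR_nVJU_{n-1}^A\rangle,\qquad\langle{\rm Tr}\,J'U_{n-1}^RJVA_nV\rangle .\tag{6}$$

Each describes a closed path with $n$ legs. Paths with $n\le2$ enclose no area and do not affect the MC, so we keep $n\ge3$.

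Insert Eqs. (4) and (5). Every leg now carries two Green functions, with momenta $\mathbf p$ and $\mathbf q-\mathbf p$, where $q\sim1/l$. If both are retarded or both are advanced, their poles lie on the same side and the $\xi$ integral vanishes to leading order. After relabeling the copies, the first diagram leaves

$${\rm Tr}\,(V\chi'R_nV\chi A_n)+{\rm Tr}\,(\chi'VR_n\chi VA_n).$$

The second leaves $-{\rm Tr}\,(\chi'VR_nV\chi A_n)$, and the third leaves $-{\rm Tr}\,(V\chi'R_n\chi VA_n)$. These four terms factorize:

$${\rm Tr}\big([V,\chi']R_n[V,\chi]A_n\big)=-{\rm Tr}\,(F^tR_nFA_n).\tag{7}$$

Here we used $F^t=i[V,\chi']$. No property of the spectrum or of the disorder correlator entered this factorization.

**Reduction to the kinetic operators.** Let Sp denote the trace of a linear map acting on operators. For any operators $C$ and $D$,

$${\rm Sp}\,(X\mapsto CX^tD)=\mathcal T^2\,{\rm Tr}\,(CD^t).\tag{8}$$

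To see this, write $X^t=\theta X^T\theta^{-1}$, where $\theta$ is the unitary part of $\mathcal T$ and $\theta^T=\mathcal T^2\theta$. Then use ${\rm Sp}(X\mapsto CX^TD)={\rm Tr}\,CD^T$.

Time reversal gives $A_n(B)=[R_n(-B)^\dagger]^t$. Define $\mathcal U_nX=\langle R_n(B)XR_n(-B)^\dagger\rangle$. The map $\mathcal B\Theta\,\mathcal U_n$ takes $X$ to $\langle FA_nX^tR_n^tF\rangle$, so Eq. (8) yields

$$\langle{\rm Tr}\,F^tR_nFA_n\rangle=\mathcal T^2\,{\rm Sp}\,(\mathcal B\Theta\,\mathcal U_n).\tag{9}$$

We evaluate this trace on Wigner functions $X(\mathbf p)e^{i\mathbf{qr}}$. The algebra that led to Eq. (4) gives, at $B=0$,

$$\int\frac{d\xi}{2\pi}\,G^R_{\mathbf p+\mathbf q/2}XG^A_{\mathbf p-\mathbf q/2}=(\mathcal K+1/\tau_\varphi+i\mathbf{vq})^{-1}X .$$

In a field, each Green function acquires the Peierls phase of the straight segment between its ends. The phases of $R_n(B)$ and $R_n(-B)^\dagger$ add. The kernels of $\mathcal W$ and $\mathcal B$ have a range much shorter than $l_B$ and are unaffected. Hence $\mathbf q$ is replaced by $\boldsymbol\Pi=-i\nabla+2e\mathbf A$, and

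$$\mathcal U_n=\mathcal G(\mathcal W\mathcal G)^{n-1},\qquad \mathcal G=(\mathcal K+1/\tau_\varphi+i\mathbf v\boldsymbol\Pi)^{-1}.\tag{10}$$

Here $\Pi_x=(a+a^\dagger)/l_B$ and $\Pi_y=i(a-a^\dagger)/l_B$ act on the Landau levels $N$ of a particle with charge $2e$. Each level contains $S/\pi l_B^2$ states. Summing over $n\ge3$, we obtain the WL correction up to a field-independent constant:

$$\boxed{\;\delta\sigma(B)=-\frac{\kappa\,\sigma_0}{l_B^2}\,{\rm Tr}\Big[\mathcal B\,\Theta\,\mathcal G\mathcal W\mathcal G\mathcal W\,(\mathcal G^{-1}-\mathcal W)^{-1}\Big].\;}\tag{11}$$

The trace runs over the Fermi line, the matrix components of $X$, and $N$. If spin is among the band indices, $\kappa=\mathcal T^2=-1$. If the Hamiltonian is spin independent and only orbital indices are kept, $\kappa=2$. At $B=0$, the sum $\sum_N/\pi l_B^2$ becomes $\int d^2q/(2\pi)^2$. The MC is $\Delta\sigma=\delta\sigma(B)-\delta\sigma(0)$.

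Equation (11) is our main result. The Cooperon is the resolvent of the Boltzmann operator, and the complete Hikami box reduces to the correlator of $[V,\chi]$.

**Closed-path form.** Suppose that $\langle V_{\mathbf{pp}'}V_{\mathbf p'\mathbf p}\rangle=W(\mathbf p,\mathbf p')\cdot1$. Then $\Gamma$ and $\chi$ are scalars that do not depend on $\varepsilon$. The kernel of $\mathcal W$ is $W\Lambda$, where $\Lambda$ acts on the matrix indices. The kernel of $\mathcal B$ is $[\chi(\mathbf p)-\chi(\mathbf p')]^2W\Lambda$.

Write each $\mathcal G$ as an integral over a flight time $t_j$. The trace over $N$ of the resulting magnetic translations is $\pi l_B^2\,\delta(\sum_j\mathbf v_jt_j)e^{2i\Phi}$, where $\Phi$ is $eB$ times the enclosed area. Taking the real part, we find

$$\Delta\sigma=\kappa\sigma_0\sum_{n\ge3}\int dm_n\,(1-\cos2\Phi)\,f,\qquad f={\rm Tr}\,(\Lambda_n\Theta O_n\Lambda_{n-1}\cdots\Lambda_1O_1).\tag{12}$$

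Here $O_j=\exp(-it_j[\varepsilon(\mathbf p_j),\cdot\,])$ describes precession along the $j$th leg, and $\Theta$ acts only on the matrix indices. The measure

$$dm_n=\pi[\chi(\mathbf p_1)-\chi(-\mathbf p_n)]^2\,W(\mathbf p_1,-\mathbf p_n)\prod_{j<n}W(\mathbf p_{j+1},\mathbf p_j)\;\delta\Big(\sum_j\mathbf v_jt_j\Big)\prod_je^{-(\Gamma_j+1/\tau_\varphi)t_j}dt_j\,d\mu_j$$

is nonnegative and independent of $\varepsilon$. For scalar white noise, its squared factor reduces to the combination of backscattering and non-backscattering weights found in Ref. [5].

## IV. Magnetoconductance of (001) silicon structures

We now take two isotropic valleys with $\kappa=2$. In the basis of standing waves along the growth axis, $\mathcal T$ is complex conjugation, and

$$V=V_0+V_x\sigma_x+V_z\sigma_z,\qquad\varepsilon=\tfrac12\Delta(\sigma_x\sin\phi+\sigma_z\cos\phi).$$

The real fields $V_x$ and $V_z$ are the two quadratures of the intervalley matrix element. For white noise,

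$$\langle V_\mu(\mathbf r)V_\nu(\mathbf r')\rangle=\frac{w_{\mu\nu}}{m\tau}\,\delta(\mathbf r-\mathbf r'),\qquad{\rm tr}\,w=1 .$$

Reference [1] corresponds to $\Delta=0$ and $w={\rm diag}(1-x,x/2,x/2)$, with $x=\tau/\tau_{\rm v}$. Equal variances of $V_x$ and $V_z$ are natural for impurities distributed over many atomic layers. An interface, however, has a definite position. It singles out a phase and can produce both $\Delta\ne0$ and unequal variances.

Equation (11) holds for any $w$. For explicit formulas we take $w_{0x}=w_{0z}=0$ and rotate the basis so that $w_{xz}=0$. Put $x_1=2w_{zz}$ and $x_2=2w_{xx}$, so that $\tau/\tau_{\rm v}=(x_1+x_2)/2$. In the basis $(1,\sigma_x,\sigma_y,\sigma_z)$,

$$\Theta={\rm diag}(1,1,-1,1),\qquad\Lambda={\rm diag}(1,\lambda_x,\lambda_y,\lambda_z),$$
$$\lambda_x=1-x_1,\qquad\lambda_y=1-x_1-x_2,\qquad\lambda_z=1-x_2 .$$

Also $\chi=l\cos\vartheta$, where $\vartheta$ is the direction of $\mathbf p$.

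A flight of length $yl_B$ is represented by $\exp[-iy(ae^{i\vartheta}+a^\dagger e^{-i\vartheta})]$. Its diagonal elements are $e^{-y^2/2}L_N(y^2)$. Its elements between $N$ and $N+1$ are $-iye^{\mp i\vartheta}e^{-y^2/2}L_N^1(y^2)/\sqrt{N+1}$. The time integral therefore produces the usual functions [3–5]

$$\begin{Bmatrix}P_N(z)\\Q_N(z)\end{Bmatrix}=\sqrt{\frac2b}\int_0^\infty dy\,e^{-zy\sqrt{2/b}-y^2/2}\begin{Bmatrix}L_N(y^2)\\yL_N^1(y^2)/\sqrt{N+1}\end{Bmatrix}.$$

Let $\hat P_N$ and $\hat Q_N$ be these functions of the $4\times4$ matrix $z+i\tau[\varepsilon,\cdot\,]$, with $z=1+\tau/\tau_\varphi$. The eigenvalues of this matrix are $z$, $z$ and $z\pm i\Delta\tau$.

The angular average of $\mathcal G$ is $\tau\hat P_N$. The average of $\mathcal G\cos^2\vartheta$ has the diagonal part $\tau\hat P_N/2$. The average of $\mathcal G\cos\vartheta$ connects $N$ and $N+1$ with amplitude $-i\tau\hat Q_N/2$. The operator $\mathcal B\Theta$ supplies the factor $l^2(\cos\vartheta_1+\cos\vartheta_n)^2$. Expanding this square in Eq. (11) gives

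$$\delta\sigma=-\sigma_0b\sum_{N\ge0}{\rm Tr}\,\Theta\Lambda\Big[\hat P_N\hat C_N\hat P_N-\tfrac12\hat Q_N(\hat C_N+\hat C_{N+1})\hat Q_N\Big],\tag{13}$$

where $\hat C_N=\Lambda(1-\hat P_N\Lambda)^{-1}-\Lambda$.

For $\phi=0$ the matrices can be eliminated. This case includes the disorder of Ref. [1] with any splitting, because $\phi$ is irrelevant when $x_1=x_2$. The components $1$ and $\sigma_z$ decouple from the rest. Define

$$\tilde P_N=P_N(z+i\Delta\tau),\qquad\tilde Q_N=Q_N(z+i\Delta\tau),\qquad\lambda_\pm=(\lambda_x\pm\lambda_y)/2 .$$

In the circular components of the $(\sigma_x,\sigma_y)$ block, $\hat P_N={\rm diag}(\tilde P_N,\tilde P_N^*)$. The matrix $\Lambda$ has $\lambda_+$ on the diagonal and $\lambda_-$ off it, and $\Theta$ exchanges the two components. Inverting this $2\times2$ block, we obtain

$$\delta\sigma=-\sigma_0b\sum_{N\ge0}\Big\{c_N\Big[P_N^2-\frac{Q_N^2+Q_{N-1}^2}2\Big]+H_N(\tilde P_N)-\frac{H_N(\tilde Q_N)+H_N(\tilde Q_{N-1})}2\Big\}.\tag{14}$$

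Here $Q_{-1}=\tilde Q_{-1}=0$ and

$$c_N=\frac{P_N}{1-P_N}+\frac{\lambda_z^3P_N}{1-\lambda_zP_N},\qquad Z_N=1-2\lambda_+{\rm Re}\,\tilde P_N+\lambda_x\lambda_y|\tilde P_N|^2,$$

$$H_N(\zeta)=2\lambda_-\Big\{{\rm Re}\Big[\zeta^2\Big(\frac{\lambda_+-\lambda_x\lambda_y\tilde P_N^*}{Z_N}-\lambda_+\Big)\Big]+\lambda_+|\zeta|^2\Big(\frac1{Z_N}-1\Big)\Big\}.$$

At $\Delta=0$, the function $H_N$ reduces to

$$H_N(\zeta)=\zeta^2\Big[\frac{\lambda_x^3P_N}{1-\lambda_xP_N}-\frac{\lambda_y^3P_N}{1-\lambda_yP_N}\Big].$$

With $x_1=x_2$, Eq. (14) is then exactly the result of Ref. [1]. For $\Delta\tau\to\infty$ the $H_N$ terms vanish, leaving two equally populated subbands coupled only by scattering, the regime of Ref. [6].

## V. Results and discussion

### A. Prefactor $\alpha$

The logarithmic term provides a check of Eq. (11) in full generality. Suppose that $1$ is the only zero mode of $\mathcal K-\mathcal W$. Second-order perturbation theory in $\mathbf q$ gives

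$$(\mathcal G^{-1}-\mathcal W)^{-1}\simeq\frac{|1)(1|}{(1|1)\,(D_{ij}q_iq_j+1/\tau_\varphi)},\qquad D_{xx}=\frac{(v_x|\chi)}{(1|1)} .$$

Near this pole $\mathcal G\mathcal W1=1$, because $\mathcal K1=\Gamma$. Also $\Theta1=1$. The weight of the pole is therefore

$$(1|\mathcal B1)=2\big(\chi\,\big|\,\tfrac12\{\Gamma,\chi\}-\mathcal W\chi\big)=2(\chi|v_x),$$

where we used Eq. (2) and ${\rm Tr}\,\chi[\varepsilon,\chi]=0$. Hence

$$\delta\sigma(0)\simeq-\frac\kappa2\,\sigma_0\frac{D_{xx}}{\sqrt{\det D}}\ln\frac{\tau_\varphi}\tau .$$

For an isotropic tensor $D$, the HLN prefactor is $\alpha=1$ without spin-orbit coupling and $\alpha=-1/2$ with it, as universality requires. The anisotropic factor agrees with Ref. [10].

### B. Sign of the magnetoconductance

Let every contour be nondegenerate, apart from a conserved spin. All matrices in Eq. (12) are then numbers, and $f=1$. Therefore *the MC has the sign of $\kappa$ at every classically weak field, for any contours, any disorder and any direction of the current.*

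The MC is thus positive for the elliptical valleys of AlAs quantum wells when spin is conserved, whatever the intervalley scattering. It is negative whenever spin-orbit coupling resolves all bands. The latter was found in Ref. [8] for linear spin splitting and short-range disorder.

### C. Valley splitting

Consider two valleys with a common contour of any shape and any $\varepsilon(\mathbf p)$. Let $V_0$, $V_x$ and $V_z$ be independent fields of any correlation radius. Assume that their spectral densities obey $W_0\ge W_x+W_z$ and $W_x\ge W_z$ at all momentum transfers. The second condition may be reversed by relabeling the axes. Then *splitting cannot increase the MC at any field:*

$$\Delta\sigma(B;\varepsilon)\le\Delta\sigma(B;0).\tag{15}$$

We prove this path by path. With $W=W_0+W_x+W_z$, a collision multiplies the valley Bloch vector by ${\rm diag}(\lambda_x,\lambda_y,\lambda_z)$, where

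$$\lambda_x=1-\frac{2W_z}W\ \ge\ \lambda_z=1-\frac{2W_x}W\ \ge\ \lambda_y=1-\frac{2(W_x+W_z)}W\ \ge\ 0 .$$

In Eq. (12) we then have $f=1+{\rm Tr}\,(\Theta_3M)$, with $\Theta_3={\rm diag}(1,-1,1)$, $M=\Lambda_nO_n\cdots\Lambda_1O_1$ and $O_j\in SO(3)$.

Let $L_i$ be the product of the factors $\lambda_i$ along the path, and let $\rho_1\ge\rho_2\ge\rho_3$ be the singular values of $M$. The norms of $M$ and of its second exterior power are submultiplicative, and the determinant is multiplicative. Thus

$$\rho_1\le L_x,\qquad\rho_1\rho_2\le L_xL_z,\qquad\rho_1\rho_2\rho_3=L_xL_zL_y .$$

The last two relations give $\rho_3\ge L_y$. The first two, together with $(L_x-\rho_1)(L_x-\rho_2)\ge0$, give $\rho_1+\rho_2\le L_x+L_z$.

Since $\det M\ge0$, the singular value decomposition gives ${\rm Tr}\,(\Theta_3M)=\sum_i\rho_iO_{ii}$ for an orthogonal matrix $O$ with $\det O=-1$. Such a matrix has ${\rm Tr}\,O\le1$. Therefore

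$${\rm Tr}\,(\Theta_3M)=(\rho_1-\rho_3)O_{11}+(\rho_2-\rho_3)O_{22}+\rho_3{\rm Tr}\,O\le\rho_1+\rho_2-\rho_3\le L_x+L_z-L_y .$$

The right-hand side is the value at $\varepsilon=0$. The weight in Eq. (12) is nonnegative and independent of $\varepsilon$, so Eq. (15) follows.

In the theory of Ref. [1], the valley factor of an $n$-leg path is

$$f_n^0(x)=1+2(1-x)^n-(1-2x)^n,$$

which decreases with $x$ for $0\le x\le1/2$. Suppose that the disorder is the one assumed there, but the valleys are split. By Eq. (15), matching that theory to $\Delta\sigma$ at any given field can only underestimate $\tau_{\rm v}$.

The size of the error is easily found in the diffusive limit of Sec. IV, where $x_{1,2}$, $\Delta\tau$ and $b$ are all small. Put $\gamma_i=x_i/\tau$ and $\omega=b/\tau$. Equation (12) becomes

$$\Delta\sigma=\sigma_0\int_0^\infty\frac{dt}t\,e^{-t/\tau_\varphi}\Big[1-\frac{\omega t/2}{\sinh(\omega t/2)}\Big]f(t).\tag{16}$$

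The matrix $M$ becomes the propagator of the Bloch equations, with precession frequency $\Delta$ and relaxation rates $\gamma_1$, $\gamma_1+\gamma_2$ and $\gamma_2$. Related diffusive equations appear in Refs. [11,15]. By Cramer's rule, the Laplace transform of $f$ is

$$\hat f(s)=\frac1s+\frac{(s+\gamma_1+\gamma_2)^2+\Delta^2-\gamma_1\gamma_2}{(s+\gamma_1)(s+\gamma_2)(s+\gamma_1+\gamma_2)+\Delta^2(s+\gamma_1\sin^2\phi+\gamma_2\cos^2\phi)} .\tag{17}$$

Each simple pole $s=-g$ contributes its residue times $\sigma_0[\psi(\tfrac12+u)-\ln u]$ to Eq. (16), where $u=(g+1/\tau_\varphi)/\omega$.

For $\gamma_1=\gamma_2=\gamma=1/\tau_{\rm v}$, Eq. (17) simplifies to

$$\hat f(s)=\frac1s+\frac1{s+\gamma}+\frac\gamma{(s+\gamma)(s+2\gamma)+\Delta^2}.\tag{18}$$

When $1/\tau_\varphi\ll\gamma$ and $\omega\gg\gamma,\Delta$, this gives

$$\frac{\Delta\sigma}{\sigma_0}=\ln(\omega^2\tau_\varphi\tau_{\rm v})+2\psi(\tfrac12)+I,\qquad I=\int_0^\infty\frac{\gamma\,ds}{(s+\gamma)(s+2\gamma)+\Delta^2}.$$

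The integral $I$ falls monotonically from $\ln2$ to $0$ as $\Delta\tau_{\rm v}$ grows. A fit that ignores the splitting therefore returns $\tau_{\rm v}e^I/2$, which goes from $\tau_{\rm v}$ to $\tau_{\rm v}/2$.

This change takes place while $\Delta\tau$ is arbitrarily small. *The condition $\Delta\tau<1$ adopted in Ref. [1] is thus not sufficient for treating the valleys as degenerate; the controlling parameter is $\Delta\tau_{\rm v}$.* For $\tau=2$ ps and $\tau_{\rm v}=10\tau$, the relevant splitting is about 0.4 K rather than 4 K.

### D. Intervalley scattering time: apparent field dependence

In Ref. [1], $\tau_{\rm v}$ was found from differences of the MC between two fields. To model this procedure, fix $r>1$. Let $\tau_{\rm v}^{\rm fit}(b)$ be the value for which the theory of Ref. [1], with the true $\tau$ and $\tau_\varphi$, reproduces $\Delta\sigma(rb)-\Delta\sigma(b)$.

Take $\Delta=0$ and unequal variances, with $0<x_1<x_2$ and $x_1+x_2<1$. The following two statements are proved in the Appendix.

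(i) *In the full ballistic theory,* $\tau_{\rm v}^{\rm fit}(b\to0)>\tau_{\rm v}^{\rm fit}(b\to\infty)$.

(ii) *In the diffusive regime, $\tau_{\rm v}^{\rm fit}$ is a strictly decreasing function of the field.*

The physical reason is that short paths sense the product of the two relaxation rates, whereas long paths are governed by the slower one.

The limiting values in the diffusive regime follow from Eq. (16). At large $\omega$ only short times matter, and $f\simeq2-\gamma_1\gamma_2t^2$. At small $\omega$ the MC is proportional to $-\hat f'(1/\tau_\varphi)$. For $\gamma_1\tau_\varphi\gg1$ we obtain

$$\tau_{\rm v}^{\rm fit}(\infty)=\frac1{\sqrt{\gamma_1\gamma_2}},\qquad[\tau_{\rm v}^{\rm fit}(0)]^2=\frac47\Big[\frac1{\gamma_1^2}+\frac1{\gamma_2^2}-\frac1{(\gamma_1+\gamma_2)^2}\Big].\tag{19}$$

For $\gamma_2=5\gamma_1$ the two limits differ by a factor of 1.7. For comparison, the values of $\tau_{\rm v}/\tau$ in Ref. [1] range from about 15 at lower fields to about 9 at higher fields.

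Splitting alone gives a net drift of the opposite sign. From Eq. (18), $\tau_{\rm v}^{\rm fit}(\infty)=1/\gamma$, whereas

$$[\tau_{\rm v}^{\rm fit}(0)]^2=\frac47\Big[\frac1{\gamma^2}+\frac{3\gamma^2}{(2\gamma^2+\Delta^2)^2}\Big]<\frac1{\gamma^2}.$$

A preferred intervalley phase thus produces a drift of the observed sign with purely elastic scattering and constant $\tau_\varphi$. We have not refitted the data, so we do not claim that this is the actual mechanism. At intermediate ballistic fields, monotonicity also remains unproved. A fit to Eq. (13) or (14) would test the explanation directly.

## VI. Summary

We have derived the WL magnetoconductance to first order in $1/k_Fl$ for a general time-reversal-invariant two-dimensional spectrum and general weak Gaussian disorder. The findings are as follows.

1. The correction at any classically weak field is the single trace (11). It requires only the Boltzmann operator and the solution of the Boltzmann equation.
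2. For (001) silicon with valley splitting and two different intervalley rates, the correction is the explicit series (13), or (14) for $\phi=0$.
3. For nondegenerate contours, time reversal alone fixes the sign of the MC at all classically weak fields.
4. Under the conditions of Sec. V C, valley splitting can only lower the MC. It matters once $\Delta\tau_{\rm v}\sim1$, and neglecting it can halve the extracted $\tau_{\rm v}$.
5. Unequal variances of the two intervalley quadratures make the fitted $\tau_{\rm v}$ smaller in strong fields than in weak ones.

Field-dependent dephasing, interaction corrections and non-Gaussian scattering lie outside the present theory.

## Appendix: Drift of the fitted intervalley time

We use Descartes' rule for exponential sums [16]. The number of real zeros of $\sum_jc_je^{a_jt}$, counted with multiplicity, is at most the number of sign changes of the $c_j$ ordered by $a_j$.

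**Statement (i).** At $\Delta=0$, the valley factor of an $n$-leg path is

$$f_n=1+(1-x_1)^n+(1-x_2)^n-(1-x_1-x_2)^n .$$

Put $\bar x=(x_1+x_2)/2$. For $n\ge2$, convexity gives $f_n>f_n^0(\bar x)$, and monotonicity in $x_2$ gives $f_n<f_n^0(x_1)$. Hence there is a unique $y_n\in(x_1,\bar x)$ with $f_n^0(y_n)=f_n$.

For $x\in(x_1,\bar x)$, consider the following function of a real variable $n$:

$$f_n-f_n^0(x)=(1-x_1)^n-2(1-x)^n+(1-x_2)^n+(1-2x)^n-(1-x_1-x_2)^n .$$

Ordered by decreasing base, its coefficients have the signs $+,-,+,+,-$. It therefore has at most three zeros, and two of them are $n=0$ and $n=1$. For $x=y_3$ the third zero is $n=3$. The function is positive at large $n$, so $f_n>f_n^0(y_3)$ for all $n>3$.

As $b\to0$, Eq. (12) gives $\Delta\sigma\simeq b^2\sum_na_nf_n$. The coefficients $a_n>0$ are proportional to the second moments of the area and do not depend on $x_{1,2}$. The fitted $x$ solves $\sum_na_n[f_n^0(x)-f_n]=0$. This sum decreases with $x$, is positive at $x_1$, and is negative at $y_3$. Its root is thus smaller than $y_3$.

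As $b\to\infty$, triangles dominate and $\delta\sigma\propto f_3/\sqrt b$ [4,5]. The fitted $x$ then tends to $y_3$, which proves (i).

**Statement (ii).** In the diffusive regime,

$$f=2-(1-e^{-\gamma_1t})(1-e^{-\gamma_2t}),\qquad f^0=2-(1-e^{-\gamma t})^2 .$$

By Eq. (16), the fitted rate $\gamma$ solves

$$\int_0^\infty\frac{dt}t\,e^{-t/\tau_\varphi}K(\omega t/2)\,h(t)=0,\qquad h=f-f^0,\tag{A1}$$

where

$$K(y)=\int_1^rk(r'y)\frac{dr'}{r'},\qquad k(y)=\frac{y(y\cosh y-\sinh y)}{\sinh^2y}>0 .$$

As before, the solution is unique and lies between $\gamma_1$ and $(\gamma_1+\gamma_2)/2$. The exponential sum $h$ has three sign changes and a double zero at $t=0$. By Eq. (A1) it must change sign at some $t_0>0$. This zero is then the only positive one, with $h<0$ before it and $h>0$ after it.

Next we show that $\ln k$ is concave in $\ln y$. Let $j_m$ be the positive roots of $\tan j=j$. The product expansions of $\sinh y$ and $y\cosh y-\sinh y$ give

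$$k=\frac{y^2}3\prod_{m\ge1}\frac{1+y^2/j_m^2}{(1+y^2/\pi^2m^2)^2},\qquad\frac{d^2\ln k}{d(\ln y)^2}=\sum_m[E(j_m)-2E(\pi m)],$$

where $E(c)=4c^2y^2/(c^2+y^2)^2$. For $c'>c$, each of $E(c)$ and $E(c')$ is at most $(c'/c)^2$ times the other.

Since $j_1<4.5$, we have $(j_1/\pi)^2<2.06$. The first term of the sum is therefore less than $0.06E(\pi)\le0.24E(2\pi)$. For $m\ge2$, the bound $j_m<\pi(m+\tfrac12)$ gives $(j_m/\pi m)^2<25/16$, so the $m$th term is less than $-\tfrac7{16}E(\pi m)$. The whole sum is negative.

In the variable $\ln y$, the function $K$ is the convolution of $k$ with the indicator of an interval. A convolution of log-concave functions is log-concave [17]. Hence, for $\omega'>\omega$, the ratio $\eta(t)=K(\omega't/2)/K(\omega t/2)$ is nonincreasing. It is analytic and not constant, so it is strictly decreasing.

Keep $\gamma$ at the value fitted at $\omega$. Subtracting $\eta(t_0)$ times Eq. (A1), we find

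$$\int\frac{dt}te^{-t/\tau_\varphi}K(\omega't/2)\,h=\int\frac{dt}te^{-t/\tau_\varphi}K(\omega t/2)\,[\eta(t)-\eta(t_0)]\,h<0 .$$

Because $h$ increases with $\gamma$, the fit at $\omega'$ requires a larger rate. This proves (ii).
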